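\documentclass[preprint,aps,12pt,nofootinbib,tightenlines]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\GeV}{\,{\rm GeV}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\begin{document}

\title{Sharp bounds on neutral Higgs production and decays at the LHC in the two-Higgs-doublet model with spontaneous $CP$ violation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When $CP$ is broken spontaneously by two Higgs doublets, unitarity ties the Yukawa couplings of the neutral Higgs bosons to their masses. We show analytically, at leading order and for any flavor structure, that neutral Higgs production and decays must then differ from the standard model. Without mixing, each new neutral boson couples to each type of fermion with a total strength between $m_H/702\GeV$ and $702\GeV/m_H$ times the standard one, where $m_H$ is the lighter new neutral mass. Both limits are attained. For arbitrary mixing, the gluon-fusion or the diphoton amplitude of the observed boson deviates by at least $4.0\%$, unless the new scalars are light, and this constant cannot be raised above $4.2\%$. For any number of doublets we obtain a sum rule for the nonstandard Yukawa couplings, and sharp mass bounds which put three neutral bosons and one charged pair below $713\GeV$.
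\end{abstract}
\maketitle

\section{Introduction}

In the standard model (SM), requiring the tree-level $s$-wave amplitudes to obey $|a_0|\le 1/2$ bounds the Higgs mass by \cite{LQT}
\begin{equation}
m_L=\sqrt{8\pi/3}\;v\simeq 713\GeV ,\qquad v=246.2\GeV .
\end{equation}
The observed boson $h$, with $m_h=125.1\GeV$, lies far below this value. The same requirement has much stronger consequences if $CP$ is violated spontaneously, as in the two-Higgs-doublet model (2HDM) of Lee \cite{Lee,WW}.

Bao and Wu \cite{BaoWu} studied neutral Higgs production and decays in this model. Treating the new Yukawa couplings as free, they found for three benchmark sets that the rates can be very different from the SM ones. They also described a limit of small couplings and small mixing in which no difference would be seen.

Since then the model has been shown to have no decoupling limit \cite{Nebot}. Nierste, Tabet and Ziegler \cite{NTZ} found numerical mass limits from one-loop unitarity. Assuming that the down quarks couple to one doublet, they also showed that some charged Higgs coupling to the $b$ quark is at least $0.20$. Grzadkowski, Ogreid and Osland \cite{GOO} showed that the $hH^+H^-$ coupling is fixed by the masses when $h$ does not mix. In that limit Mondal and Yagyu \cite{MY1,MY2} found that $h\to\gamma\gamma$ is reduced by at least about $10\%$, and they scanned the LHC signals with flavor-aligned down quarks and leptons. For $n$ doublets, Mir\'o, Nebot and Queiroz \cite{MNQ} showed that one charged and two extra neutral states have masses of order $v$. They gave no numerical bound and did not treat the fermion couplings.

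In this paper we make no assumption on the flavor structure, and we prove three results.
\begin{enumerate}
\item The production rates of each new neutral boson obey a lower bound which grows with the lighter new mass. It is sharp without mixing, Eq.~(\ref{eq:prod}), and it extends to any mixing, Eq.~(\ref{eq:nohide}).
\item No choice of mixing angles and Yukawa couplings brings both $gg\to h$ and $h\to\gamma\gamma$ to their SM amplitudes, Eq.~(\ref{eq:main}). This needs only the mild condition (\ref{eq:hyp}) on the masses.
\item For any number of doublets, the masses obey the sharp bounds (\ref{eq:masses}) and the Yukawa couplings obey the sum rule (\ref{eq:sumrule}).
\end{enumerate}
Couplings and unitarity are taken at tree level, and rates at leading order. A bound is called sharp if it is attained by a model which has a stable vacuum, obeys unitarity and gives the observed fermion masses and quark mixing. Other experimental constraints are not imposed.

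The Higgs potential and the Yukawa interactions are
\begin{eqnarray}
V&=&m_{11}^2|\Phi_1|^2+m_{22}^2|\Phi_2|^2+\frac{\lambda_1}{2}|\Phi_1|^4+\frac{\lambda_2}{2}|\Phi_2|^4
+\lambda_3|\Phi_1|^2|\Phi_2|^2+\lambda_4|\Phi_1^\dag\Phi_2|^2\nonumber\\
&&+\Big[\Big(-m_{12}^2+\frac{\lambda_5}{2}\Phi_1^\dag\Phi_2+\lambda_6|\Phi_1|^2+\lambda_7|\Phi_2|^2\Big)\Phi_1^\dag\Phi_2+{\rm H.c.}\Big],\label{eq:V}\\
-{\cal L}_Y&=&\sum_{a}\big(\bar Q_L\Gamma^U_a\tilde\Phi_aU_R+\bar Q_L\Gamma^D_a\Phi_aD_R+\bar L_L\Gamma^E_a\Phi_aE_R\big)+{\rm H.c.},
\end{eqnarray}
with all parameters real. The vacuum is a neutral minimum with $\sqrt2\langle\Phi^0_a\rangle=v\hat v_a$ and $\hat v=(\cos\beta,e^{i\delta}\sin\beta)$.

We first rephase both doublets together so that $\hat v^T\hat v\ge0$. Then $\re\hat v$ and $\im\hat v$ are orthogonal, and $|\re\hat v|\ge|\im\hat v|$. A real orthogonal change of basis, which keeps all parameters real, now gives
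\begin{equation}
\hat v=\Big(\cos\frac\chi2,\ i\sin\frac\chi2\Big),\qquad 0<\chi\le\frac\pi2 .\label{eq:vev}
\end{equation}
Here $\sin\chi=|\sin2\beta\sin\delta|$, and $\chi=0$ is excluded because $CP$ would be unbroken. We write $\zeta=\tan(\chi/2)\le1$. The Higgs basis, in the unitary gauge, is
\begin{eqnarray}
H_1&=&\cos\frac\chi2\,\Phi_1-i\sin\frac\chi2\,\Phi_2=\begin{pmatrix}0\\ (v+\phi_1)/\sqrt2\end{pmatrix},\nonumber\\
H_2&=&\sin\frac\chi2\,\Phi_1+i\cos\frac\chi2\,\Phi_2=\begin{pmatrix}H^+\\ (\phi_2+i\phi_3)/\sqrt2\end{pmatrix}.\label{eq:basis}
\end{eqnarray}

Following the familiar use of bilinears \cite{HHG,bilinears}, we define
\begin{eqnarray}
X_1&=&|\Phi_1|^2+|\Phi_2|^2-v^2/2=|H_1|^2+|H_2|^2-v^2/2,\nonumber\\
X_2&=&\zeta|\Phi_1|^2-\zeta^{-1}|\Phi_2|^2=2\re H_1^\dag H_2-2\cot\chi\,|H_2|^2,\nonumber\\
X_3&=&2\re\Phi_1^\dag\Phi_2=2\im H_1^\dag H_2,\nonumber\\
Z&=&|\Phi_1|^2|\Phi_2|^2-|\Phi_1^\dag\Phi_2|^2=\tfrac12(v+\phi_1)^2H^+H^- .\label{eq:X}
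\end{eqnarray}
The potential contains $\im\Phi_1^\dag\Phi_2$ only through its square, which can be traded for $Z$. So $V$ is a quadratic polynomial in the $X_a$ plus a multiple of $Z$. Since $X_a=v\phi_a$ to first order in the fields, stationarity removes the terms linear in $X_a$. Up to a constant,
\begin{equation}
V=\frac{1}{2v^2}\sum_{a,b}M_{ab}X_aX_b+\frac{2m_\pm^2}{v^2}Z ,\label{eq:normal}
\end{equation}
where $M$ is the squared mass matrix of the $\phi_a$ and $m_\pm$ is the charged Higgs mass. Conversely, $Z\ge0$, so any $\chi$, any $M>0$ and any $m_\pm>0$ define a real potential with a global minimum at Eq.~(\ref{eq:vev}).

The mass eigenstates are $h_i=\sum_aR_{ia}\phi_a$, with masses $m_1\le m_2\le m_3$. Their couplings to $WW$ and $ZZ$ in SM units are $\kappa_i=R_{i1}$. One of them is $h$, and we choose its sign so that $\kappa_h\ge0$. We call the other two $H$ and $A$, with $m_H\le m_A$. These names carry no $CP$ assignment.

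Let $Y$ and $\xi$ be the Yukawa matrices of $H_1$ and $H_2$ for any one of the types $U,D,E$. Equation~(\ref{eq:basis}) gives $Y=\cos\frac\chi2\,\Gamma_1\pm i\sin\frac\chi2\,\Gamma_2$ and $\xi=\sin\frac\chi2\,\Gamma_1\mp i\cos\frac\chi2\,\Gamma_2$, with the lower signs for $U$. Thus $Y$ is an arbitrary complex matrix, and
\begin{equation}
\xi=\zeta\,\re Y-\frac{i}{\zeta}\,\im Y=\frac{Y^*-Y\cos\chi}{\sin\chi}.\label{eq:xi}
\end{equation}
Equivalent relations appear in Refs.~\cite{NTZ,MY1}. With $\|\xi\|^2=\sum_{jk}|\xi_{jk}|^2$, it follows that
\begin{equation}
\zeta\,\|Y\|\le\|\xi\|\le\zeta^{-1}\|Y\| .\label{eq:norm}
\end{equation}
The norms are the same in the fermion mass basis, where $Y={\rm diag}(y_f)$ and $y_f=\sqrt2m_f/v$. The lower limit is reached for real $Y$ and the upper one for imaginary $Y$. Either choice in one quark sector allows the observed quark mixing matrix, because $Y$ in the other sector is still free. Finally, the neutral couplings are
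\begin{equation}
-{\cal L}=\frac{1}{\sqrt2}\sum_ih_i\,\bar f_LG_if_R+{\rm H.c.},\qquad G_i=\kappa_iY+(R_{i2}\pm iR_{i3})\,\xi .\label{eq:G}
\end{equation}

In Sec.~\ref{sec:space} we bound $\chi$ and the masses. Production and decays without mixing of $h$ are treated in Secs.~\ref{sec:prod} and \ref{sec:decay}. Section~\ref{sec:mix} deals with arbitrary mixing and with more doublets. We conclude in Sec.~\ref{sec:concl}.

\section{The Allowed Parameter Space\label{sec:space}}

We use the known high-energy scalar scattering matrices of the 2HDM \cite{unitarity}, whose eigenvalues must not exceed $8\pi=3m_L^2/v^2$ in modulus. One eigenvalue is always $\lambda_3-\lambda_4$. The matrix with zero isospin and hypercharge always has the principal submatrix
\begin{equation}
S=\begin{pmatrix}3\lambda_1&2\lambda_3+\lambda_4\\2\lambda_3+\lambda_4&3\lambda_2\end{pmatrix}.
\end{equation}
For $\lambda_6=\lambda_7=0$ the complete list consists of the eigenvalues of
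\begin{equation}
S,\quad\begin{pmatrix}\lambda_1&\lambda_4\\\lambda_4&\lambda_2\end{pmatrix},\quad
\begin{pmatrix}\lambda_1&\lambda_5\\\lambda_5&\lambda_2\end{pmatrix},\quad
\lambda_3\pm\lambda_4,\quad\lambda_3\pm\lambda_5,\quad\lambda_3+2\lambda_4\pm3\lambda_5 .\label{eq:list}
\end{equation}

Write $M(x,x')=x^TMx'$ and $M(x)=M(x,x)$, and put $w_+=(1,\zeta,0)$, $w_-=(1,-1/\zeta,0)$ and $e_3=(0,0,1)$. Comparing Eqs.~(\ref{eq:V}) and (\ref{eq:normal}) gives
\begin{eqnarray}
&&v^2\lambda_{1,2}=M(w_\pm),\qquad v^2\lambda_3=M(w_+,w_-)+2m_\pm^2,\nonumber\\
&&v^2\lambda_4=M_{33}-2m_\pm^2,\qquad v^2\lambda_5=M_{33},\qquad v^2\lambda_{6,7}=M(w_\pm,e_3).\label{eq:lam}
\end{eqnarray}

The condition $3\lambda_1\le8\pi$ holds in every basis. Apply it to the direction $(\Phi_1,\Phi_2)=(\cos\frac\psi2,\sin\frac\psi2)\,\Phi$. There the field-dependent part of $X$ is $(w_0+e_\psi)|\Phi|^2$, with
\begin{equation}
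w_0=\tfrac12(w_++w_-)=(1,-\cot\chi,0),\qquad e_\psi=(0,\cos\psi/\sin\chi,\sin\psi).
\end{equation}
As $e_{\psi+\pi}=-e_\psi$, we obtain
\begin{equation}
M(w_0\pm e_\psi)\le m_L^2\qquad\mbox{for all }\psi .\label{eq:cone}
\end{equation}
In particular $M(w_-)\le m_L^2$. Since $|w_-|=1/\sin(\chi/2)$, this bounds the vacuum angle from below:
\begin{equation}
\sin\frac\chi2\ge\frac{m_1}{m_L}.\label{eq:chi}
\end{equation}
If $h=\phi_1$ does not mix, then $M(w_-)=m_h^2+M_{22}/\zeta^2$ with $M_{22}\ge m_H^2$, and so
\begin{equation}
\zeta\ge\frac{m_H}{\bar m},\qquad \bar m\equiv\sqrt{m_L^2-m_h^2}\simeq702\GeV .\label{eq:zeta}
\end{equation}

For any mixing, the masses satisfy
\begin{equation}
m_1^2+m_3^2\le m_L^2,\qquad m_1^2+m_\pm^2\le m_L^2 .\label{eq:masses}
\end{equation}
To prove the first inequality, choose $\psi$ so that the plane spanned by $w_0$ and $e_\psi$ contains the heaviest eigenvector of $M$. This is possible because $e_\psi$ takes every direction in the $(\phi_2,\phi_3)$ plane. The trace of $M$ restricted to this plane is at least $m_1^2+m_3^2$. The Gram matrix of $(w_0,e_\psi)$ has the inverse
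\begin{equation}
\begin{pmatrix}1-\cos^2\chi\sin^2\psi&\ \cos\chi\cos\psi\\ \cos\chi\cos\psi&1\end{pmatrix}.
\end{equation}
Evaluating the trace in this basis and using Eq.~(\ref{eq:cone}),
\begin{eqnarray}
m_1^2+m_3^2&\le&(1-\cos^2\chi\sin^2\psi)M(w_0)+2\cos\chi\cos\psi\,M(w_0,e_\psi)+M(e_\psi)\nonumber\\
&\le&M(w_0)+2|M(w_0,e_\psi)|+M(e_\psi)\le m_L^2 .
\end{eqnarray}
For the second inequality, the expectation value of $S$ in $(1,1)/\sqrt2$ gives $\frac32(\lambda_1+\lambda_2)+2\lambda_3+\lambda_4\le8\pi$. Adding $\lambda_3-\lambda_4\le8\pi$ and dividing by six,
\begin{equation}
M(w_0)+m_\pm^2=\frac{v^2}{4}(\lambda_1+\lambda_2+2\lambda_3)\le m_L^2 .
\end{equation}
The claim follows because $|w_0|\ge1$.

To see how good these bounds are, we take four parameter sets with $M={\rm diag}(m_h^2,m_H^2,m_A^2)$:
\begin{eqnarray}
\mbox{Set I}:&&\zeta=m_H/\bar m,\quad m_A=m_H,\quad m_\pm^2=m_H^2/2-m_h^2,\quad \sqrt2\,m_h<m_H\le\bar m;\nonumber\\
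\mbox{Set II}:&&\zeta=1,\quad m_H^2=m_A^2=(m_L^2-3m_h^2)/2,\quad m_\pm=\bar m;\nonumber\\
\mbox{Set III}:&&\sin^2\chi=4m_h^2/(m_L^2+m_h^2),\quad m_H=m_A=m_\pm=m_h;\nonumber\\
\mbox{Set IV}:&&\zeta=1,\quad m_H=m_A=m_h,\quad m_\pm=600\GeV .
\end{eqnarray}
All have $\lambda_6=\lambda_7=0$, and all obey unitarity. We check this from Eqs.~(\ref{eq:list}) and (\ref{eq:lam}), with the eigenvalues multiplied by $v^2$.
\begin{itemize}
\item In Set I, $v^2(\lambda_1,\dots,\lambda_5)=(m_h^2+m_H^4/\bar m^2,\,m_L^2,\,-m_h^2,\,2m_h^2,\,m_H^2)$. Then $S$ is diagonal with largest entry $3m_L^2$, and the last pair in Eq.~(\ref{eq:list}) is $3(m_h^2\pm m_H^2)$. The others are at most $2m_L^2$ in modulus.
\item In Set II the distinct eigenvalues are $3m_L^2$, $2m_L^2-m_h^2$, $m_L^2\pm2m_h^2$, $m_h^2$, $-3m_h^2$, $-m_L^2$ and $6m_h^2-3m_L^2$.
\item In Set III the eigenvalues of $S$ are $3m_L^2$ and $3m_h^2$. The others are below $2m_L^2$ in modulus.
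\item In Set IV the largest modulus is $4m_\pm^2-m_h^2<3m_L^2$.
\end{itemize}

Set I attains Eq.~(\ref{eq:zeta}) for every $m_H$ between $177$ and $702\GeV$. Set I with $m_H=\bar m$ and Set II attain the two bounds (\ref{eq:masses}). Set III attains Eq.~(\ref{eq:chi}) to within $0.1\%$. Hence, if $h$ is the lightest neutral boson, the exact maximum of each of $m_H$, $m_A$ and $m_\pm$ is $\bar m$. The smaller numerical limits of Ref.~\cite{NTZ}, $435$--$545\GeV$, come from a different, one-loop criterion. If $8\pi$ is replaced by a smaller threshold $L$, our inequalities hold with $m_L^2=Lv^2/3$.

The benchmarks of Ref.~\cite{BaoWu} have $|\xi_{bb}|/y_b=30$, $50$ and $60$. By Eqs.~(\ref{eq:norm}) and (\ref{eq:chi}), each of them needs a neutral boson lighter than $24\GeV$. They therefore violate unitarity for the masses considered there.

\section{The Higgs Productions\label{sec:prod}}

We treat all quarks but the top as massless in loops and kinematics. The loop functions for scalar and pseudoscalar couplings are \cite{HHG,Spira}
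\begin{equation}
A_S(\tau)=\frac{2[\tau+(\tau-1)F(\tau)]}{\tau^2},\qquad A_P(\tau)=\frac{2F(\tau)}{\tau},
\end{equation}
where $F=\arcsin^2\sqrt\tau$ for $\tau\le1$ and $F=-({\rm arccosh}\sqrt\tau-i\pi/2)^2$ for $\tau>1$.

Consider a neutral boson $\phi$ of mass $m$ with up-type coupling matrix $G$, and put $\tau_t=m^2/4m_t^2$. Its gluon-fusion cross section, divided by that of a SM Higgs boson of the same mass, is
\begin{equation}
\mu_{gg}=|\hat g|^2,\qquad \hat g=\frac{\re G_{tt}+ir\,\im G_{tt}}{y_t},\qquad r=\left|\frac{A_P(\tau_t)}{A_S(\tau_t)}\right| .\label{eq:ghat}
\end{equation}

We have $r\ge1$ throughout the allowed range $m\le m_L$, where $\tau_t<4.3$ for $m_t=172.5\GeV$. For $\tau\le1$ this follows from $F\ge\tau$ and $A_S>0$. For $\tau>1$ it follows from the triangle inequality as long as $|F|=\pi^2/4+{\rm arccosh}^2\sqrt\tau\ge\tau$. This holds because $\tau-{\rm arccosh}^2\sqrt\tau$ is increasing and equals $2.455<\pi^2/4$ at $\tau=4.3$.

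The remaining entries of $G$ give five tree-level channels:
\begin{equation}
u\bar u\to\phi,\quad c\bar c\to\phi,\quad u\bar c\to\phi,\quad gu\to t\phi,\quad gc\to t\phi .
\end{equation}
The first two cross sections are proportional to $|G_{uu}|^2$ and $|G_{cc}|^2$. The last three are proportional to $|G_{jk}|^2+|G_{kj}|^2$, since the two chiralities of a massless quark do not interfere. We divide each cross section by its value when the corresponding factor equals $y_t^2$. These reference values depend only on $m$ and the collider energy, and the parton luminosities cancel in the ratios. The five ratios add up to $\mu_q=(\|G\|^2-|G_{tt}|^2)/y_t^2$, so that
\begin{equation}
\mu_{gg}+\mu_q\ge\|G\|^2/y_t^2\ge\|G\|^2/\|Y^U\|^2 .\label{eq:rates}
\end{equation}

Suppose now that $h$ does not mix. For both $H$ and $A$ the matrix $G$ is $\xi$ times a phase. Equations~(\ref{eq:norm}) and (\ref{eq:zeta}) give, for every fermion type,
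\begin{equation}
\frac{m_H}{\bar m}\le\frac{\|G\|}{\|Y\|}\le\frac{\bar m}{m_H}.\label{eq:window}
\end{equation}
Neglecting $y_u$ and $y_c$ against $y_t$, each of the two new bosons therefore obeys
\begin{equation}
\mu_{gg}+\mu_q\ge\Big(\frac{m_H}{\bar m}\Big)^2,\qquad \mu_{gg}\le r^2\Big(\frac{\bar m}{m_H}\Big)^2 .\label{eq:prod}
\end{equation}
Both bounds are sharp for $m_H>177\GeV$. In Set I, the state $\phi_2$ attains the first for real $Y^U$, and $\phi_3$ attains the second for imaginary $Y^U$. The lower bound is $0.08$, $0.32$ and $0.73$ for $m_H=200$, $400$ and $600\GeV$. Making the new bosons heavier thus forces their couplings to be larger.

Gluon fusion alone can be switched off, but the other channels then become large. Let $\lambda_t=\xi_{tt}/y_t$ and $z=\cos\chi+\lambda_t\sin\chi$. By Eq.~(\ref{eq:xi}), the matrix $\xi\sin\chi+Y\cos\chi$ has norm $y_t$. In the mass basis its $tt$ entry is $zy_t$ and its other entries are $\xi_{jk}\sin\chi$. Hence
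\begin{equation}
\mu_q=\frac{1-|z|^2}{\sin^2\chi}=1-|\lambda_t|^2-2\cot\chi\,\re\lambda_t .\label{eq:disc}
\end{equation}
Every $|z|\le1$ occurs: take $Y^U=y_t\,u\,(0,0,1)$ with a complex unit column vector $u$, for which $z=(u^Tu)^*$. In particular, $\mu_{gg}=0$ implies $\mu_q=1$ for all masses and all $\chi$. Equation~(\ref{eq:disc}) is the neutral counterpart of the charged Higgs relation in Ref.~\cite{NTZ}, and it needs no assumption on the down quarks.

Light-quark loops can be restored with the triangle inequality. A quark $q$ shifts $\sqrt{\mu_{gg}}$ by at most $|G_{qq}/y_q|\max(|A_S(\tau_q)|,|A_P(\tau_q)|)/|A_S(\tau_t)|$, in the same normalization. This shift can matter when $m_H$ is as low as $m_h$. It does not affect Eq.~(\ref{eq:window}).

\section{The Higgs Decays\label{sec:decay}}

\subsection{The $\gamma\gamma$, $WW$ and $ZZ$ Modes}

The $WW$ and $ZZ$ widths of $h_i$ are $\kappa_i^2$ times the SM ones. For the diphoton mode we need the term $q_ih_iH^+H^-$ of the potential. From Eqs.~(\ref{eq:X}) and (\ref{eq:normal}),
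\begin{equation}
v\,q_i=2m_\pm^2\kappa_i+m_i^2\,(\kappa_i-2R_{i2}\cot\chi).\label{eq:q}
\end{equation}
As a check, $\sum_i\kappa_i(vq_i-2m_\pm^2\kappa_i)/m_i^2=1$, which is the condition on $m_\pm$ found in Ref.~\cite{GOO}.

We keep the $W$, top and charged Higgs loops \cite{HHG}. With $\tau_X=m_h^2/4m_X^2$ and $m_W=80.4\GeV$, define
\begin{eqnarray}
&&W=\frac{2\tau_W^2+3\tau_W+3(2\tau_W-1)F(\tau_W)}{\tau_W^2}=8.327,\qquad T=\frac43A_S(\tau_t)=1.835,\nonumber\\
&&A_0=\frac{F(\tau_\pm)-\tau_\pm}{\tau_\pm^2},\qquad x=2\tau_\pm A_0 .
\end{eqnarray}
For $m_\pm>m_h/2$ these are real, and
\begin{equation}
\Gamma(h\to\gamma\gamma)=\frac{G_F\alpha^2m_h^3}{128\sqrt2\,\pi^3}\,|B-T\hat g|^2,\qquad
\kappa_\gamma\equiv\sqrt{\frac{\Gamma}{\Gamma_{\rm SM}}}=\frac{|B-T\hat g|}{W-T}.\label{eq:width}
\end{equation}
Here $\hat g$ is the gluon-fusion amplitude (\ref{eq:ghat}) of $h$, whose imaginary part is the $CP$-odd piece. The bosonic amplitude is
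\begin{equation}
B=\kappa_hW-\frac{v\,q_h}{2m_\pm^2}A_0=\kappa_h(W-A_0-x)+2xR_{h2}\cot\chi .\label{eq:B}
\end{equation}

Without mixing, $\hat g=1$ and $B=W-A_0-x<W-1/3$. This is the known nondecoupling effect \cite{BD,MY1}, a reduction of the width by at least $10\%$. With mixing, the last term in Eq.~(\ref{eq:B}) has either sign and is enhanced by $\cot\chi$. We treat it in Sec.~\ref{sec:mix}.

\subsection{$H/A\to f\bar f'$ Decays}

Summed over the flavors of the down-type quarks or of the charged leptons, the width is $\Gamma=N_c\,m\|G\|^2/16\pi$. Without mixing, Eq.~(\ref{eq:window}) gives for both types
\begin{equation}
\frac{m_H^2}{\bar m^2}\le\frac{\Gamma}{\Gamma_{\rm SM}(m)}\le\frac{\bar m^2}{m_H^2},
\end{equation}
and Set I attains both ends. Neither new boson can be leptophobic, and neither can decouple from the down-type quarks. For $m_H=400\GeV$ both widths lie between $0.32$ and $3.1$ times the SM values.

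\section{The Mixing Effects of the Neutral Higgs Bosons\label{sec:mix}}

We now allow any orthogonal matrix $R$, including mixing with $\phi_3$.

\subsection{The Observed Higgs Boson}

Assume that
\begin{equation}
m_\pm\ge80\GeV,\qquad m_1m_\pm\ge(101\GeV)^2 .\label{eq:hyp}
\end{equation}
If $h$ is the lightest neutral boson, $m_\pm\ge82\GeV$ is enough. We show that, for all mixing angles,
\begin{equation}
|B|\le W'\equiv W-\tfrac13 .\label{eq:Bbound}
\end{equation}
The reason is that mixing which weakens the charged Higgs loop also weakens the $W$ loop, and unitarity keeps $\cot\chi$ too small for the exchange to pay.

First, $F=\sum_{n\ge1}c_n\tau^n$ with $c_1=1$ and $c_{n+1}/c_n=2n^2/[(n+1)(2n+1)]$. So $c_2=1/3$, and the ratio is at least $8/15$ for $n\ge2$. Since $A_0=\sum_{n\ge2}c_n\tau_\pm^{n-2}$, it increases with $\tau_\pm$ and satisfies
\begin{equation}
A_0-\frac13\ge\frac{8}{15}\tau_\pm A_0=\frac{4}{15}x .
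\end{equation}
For $m_\pm\ge80\GeV$ we have $A_0\le0.521$ and $x\le0.637$. Therefore
\begin{equation}
0<W-A_0-x\le W'-\frac{19}{15}x .\label{eq:s1}
\end{equation}

Second, $\cos^2(\chi/2)\ge1/2$ and $(19/15)^2<2$ give
\begin{equation}
4\cot^2\chi+\Big(\frac{19}{15}\Big)^2
=\frac{1}{\sin^2\frac\chi2}+\frac{1}{\cos^2\frac\chi2}-4+\Big(\frac{19}{15}\Big)^2\le\frac{1}{\sin^2\frac\chi2}.\label{eq:s2}
\end{equation}

Third, Eqs.~(\ref{eq:chi}) and (\ref{eq:hyp}) give
\begin{equation}
\frac{x}{\sin^2\frac\chi2}\le\frac{A_0\,m_h^2m_L^2}{2m_1^2m_\pm^2}\le19.9<\frac{38}{15}W'\simeq20.2 .\label{eq:s3}
\end{equation}

We now apply the Cauchy--Schwarz inequality to Eq.~(\ref{eq:B}), with $\kappa_h^2+R_{h2}^2\le1$, and use these three estimates in turn:
\begin{equation}
B^2\le\Big(W'-\frac{19}{15}x\Big)^2+4x^2\cot^2\chi
\le W'^2-x\Big(\frac{38}{15}W'-\frac{x}{\sin^2\frac\chi2}\Big)\le W'^2 .
\end{equation}
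This proves Eq.~(\ref{eq:Bbound}).

Since $\kappa_h\ge0$, the same estimates give $B\ge-2x\cot\chi\ge-\sqrt{19.9\,x}>-3.6$. Hence $|B-T|\le W'-T=6.16$. Inserting $|B-T\hat g|\le|B-T|+T|\hat g-1|$ in Eq.~(\ref{eq:width}), we find
\begin{equation}
(W-T)(1-\kappa_\gamma)+T\,|\hat g-1|\ge\frac13 ,\label{eq:tradeoff}
\end{equation}
or $\kappa_\gamma\le0.949+0.283\,|\hat g-1|$. In particular,
\begin{equation}
\max\big(1-\kappa_\gamma,\ |\hat g-1|\big)\ge\frac{1}{3W}=4.0\% .\label{eq:main}
\end{equation}
This holds for all mixing angles and all Yukawa matrices. If the gluon-fusion amplitude has its SM value, then $\Gamma(h\to\gamma\gamma)\le0.90\,\Gamma_{\rm SM}$ whatever the mixing. Loops of light fermions, omitted in Eq.~(\ref{eq:width}), play no role in Eq.~(\ref{eq:Bbound}).

The constant is close to the best possible. Set IV satisfies unitarity strictly, so its neutral masses can be split slightly with any eigenvectors. Take $h=\phi_1\cos\theta-\phi_2\sin\theta$ and real $Y^U$. Then $\hat g=\cos\theta-\sin\theta$ and $B=7.984\cos\theta$. At $\theta=0.041$ both $\hat g$ and $\kappa_\gamma$ equal $0.958$, a deviation of $4.2\%$.

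Some lower limit on $m_1$ is necessary. Take $m_\pm=m_h$, real $Y^U$, and $h=\phi_1\cos\theta+\phi_2\sin\theta$ with $2\cot\chi\tan\theta=3$, so that $q_h=0$. Let $\chi\to0$, with $m_H$ and $m_A$ vanishing faster than $\chi$. Then $v^2(\lambda_1,\dots,\lambda_5)\to m_h^2(1,4,0,-2,0)$, so unitarity holds, while $\hat g\to1$ and $\kappa_\gamma\to1$.

\subsection{The Production of Each Neutral Boson}

Equations~(\ref{eq:G}) and (\ref{eq:norm}) give $\|G_i\|/\|Y\|\ge\zeta\sqrt{1-\kappa_i^2}-|\kappa_i|$. For every neutral boson and every fermion type, therefore,
\begin{equation}
|\kappa_i|+\frac{\|G_i\|}{\|Y\|}\ge\max\Big(|\kappa_i|,\ \zeta\sqrt{1-\kappa_i^2}\Big)\ge\sin\frac\chi2\ge\frac{m_1}{m_L}.\label{eq:each}
\end{equation}

For moderate mixing there is a stronger bound. Put $\kappa_h=\cos\theta$ with $0\le\theta\le\pi/2$. The unit vector $\hat w=w_-\sin\frac\chi2=(\sin\frac\chi2,-\cos\frac\chi2,0)$ has overlap at most $\sin(\theta+\frac\chi2)$ with $h$. Thus
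\begin{equation}
m_H^2\cos^2\Big(\theta+\frac\chi2\Big)\le M(\hat w)\le m_L^2\sin^2\frac\chi2 ,
\qquad\mbox{so that}\qquad
\zeta\ge\frac{m_H\cos\theta}{m_L+m_H\sin\theta}.
\end{equation}
For $H$ and $A$ we have $\sqrt{1-\kappa_i^2}\ge\cos\theta$. Let $\mu_V=\kappa_i^2$ be the vector-boson-fusion rate in SM units. By Eqs.~(\ref{eq:rates}) and (\ref{eq:each}), each new neutral boson obeys
\begin{equation}
\sqrt{\mu_V}+\sqrt{\mu_{gg}+\mu_q}\ge\max\Big(\frac{m_1}{m_L},\ \frac{m_H\cos^2\theta}{m_L+m_H\sin\theta}\Big).\label{eq:nohide}
\end{equation}
If $h$ is the lightest neutral boson, the right side is at least $0.175$ for any mixing. It exceeds $0.52$ for $m_H=400\GeV$ and $\sin\theta=0.1$.

Sum rules which keep a neutral boson from hiding are known in the type II model \cite{GGK}, where they follow from the assumed Yukawa structure. In the general 2HDM with explicit $CP$ violation there is no such bound, since $\xi$ and the mixing may both vanish.

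\subsection{Mixing with Further Doublets}

Consider $n\ge2$ doublets with real couplings and a neutral $CP$-violating minimum. The argument leading to Eq.~(\ref{eq:vev}) puts the whole vacuum in $\Phi_1$ and $\Phi_2$. These two span the vacuum and its $CP$ conjugate, the directions identified in Ref.~\cite{MNQ}.

Setting the other doublets to zero leaves a real two-doublet potential which is stationary at the vacuum, so it has the form (\ref{eq:normal}). Now $M$ is a principal submatrix of the full neutral mass matrix, and $m_\pm^2$ is a diagonal entry of the charged one, with the Goldstone modes removed. The high-energy amplitudes are given by the quartic vertices. Hence the two-doublet scattering matrices are principal submatrices of the full Hermitian ones, and they obey the same eigenvalue bound.

The inequalities of Sec.~\ref{sec:space} therefore hold for $M$ and $m_\pm^2$. By Cauchy interlacing, the $j$th lightest squared mass is at most the $j$th eigenvalue of $M$. Likewise the lightest charged mass is at most $m_\pm$. So Eq.~(\ref{eq:masses}) holds for every $n$, for the three lightest neutral bosons and the lightest charged one. It is sharp for every $n$, since heavy doublets without quartic couplings can be added to Sets I and II. The bound $m_L$, which in a general multi-doublet model applies only to the lightest neutral boson (cf.\ Ref.~\cite{LW}), here applies to three neutral bosons and one charged pair.

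The Yukawa couplings are constrained in the same generality. Let $h_i$ run over all $2n-1$ neutral bosons, assumed massive, and put $p_i=R_{i1}-R_{i2}/\zeta$. The fields $\phi_1$ and $\phi_2$ couple through $Y$ and $\xi$, which still obey Eq.~(\ref{eq:norm}). Orthogonality of $R$ gives
\begin{equation}
\sum_ip_i\,(G_i-\kappa_iY)=-\frac{\xi}{\zeta},\qquad \sum_ip_i^2m_i^2=M(w_-)\le m_L^2 .
\end{equation}
The first sum has norm at least $\|Y\|$. The Cauchy--Schwarz inequality then yields
\begin{equation}
\sum_{i=1}^{2n-1}\frac{\|G_i-\kappa_iY\|^2}{m_i^2}\ge\frac{\|Y\|^2}{m_L^2}\label{eq:sumrule}
\end{equation}
for up quarks, down quarks and charged leptons separately.

The left side vanishes in the SM. The right side contains no parameter of the extended Higgs sector. Thus the limit of vanishing new Yukawa couplings and mixing at fixed masses, described in Ref.~\cite{BaoWu}, does not exist for any number of doublets.

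The constant in Eq.~(\ref{eq:sumrule}) is within $4\%$ of the best possible. Take $n=2$, real $Y$, diagonal $M$, $m_A=m_\pm=m_h$ and $m_H^2=\zeta^2(m_L^2-1.1\,m_h^2)$, and let $\zeta\to0$. Then $v^2(\lambda_1,\dots,\lambda_5)\to(m_h^2,\,m_L^2-0.1\,m_h^2,\,3m_h^2,\,-m_h^2,\,m_h^2)$. The matrix $S$ obeys unitarity because $0.9\,\bar m^2>25\,m_h^2$, and the other eigenvalues are far from the limit. The left side of Eq.~(\ref{eq:sumrule}) tends to $1.035\,\|Y\|^2/m_L^2$.

\section{Conclusion\label{sec:concl}}

We have shown that, with spontaneous $CP$ violation, a departure of neutral Higgs production and decays from the SM is unavoidable. A single vacuum angle controls both the new Yukawa couplings and the mixing term in the $hH^+H^-$ vertex, and unitarity bounds this angle from below.

Without mixing, the normalized production rates of each new neutral boson add up to at least $(m_H/702\GeV)^2$, and this bound is attained. With arbitrary mixing, no neutral boson can decouple from both the gauge bosons and the fermions of any one type. Under condition (\ref{eq:hyp}), the gluon-fusion or the diphoton amplitude of $h$ is shifted by at least $4.0\%$. For any number of doublets, the mass bounds (\ref{eq:masses}) and the sum rule (\ref{eq:sumrule}) hold.

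These are leading-order results, and radiative corrections can be sizable near the unitarity limit. We have not studied backgrounds, so the production bounds do not by themselves guarantee a discovery. Flavor, electric dipole moment and electroweak data can only narrow the ranges found here. Equation~(\ref{eq:tradeoff}) involves only the observed boson. A percent-level determination of its diphoton width and of its top coupling, including the $CP$-odd part, would therefore test the two-doublet model throughout the region (\ref{eq:hyp}).

\end{document}
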